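\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}

\title[The integral Gross--Stark conjecture]{The Integral Gross--Stark Conjecture from the Annihilation of Class Groups}
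\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a totally real field and $p$ an odd prime. We give a short proof of the $p$-part of the integral Gross--Stark conjecture for CM abelian extensions of $F$, a theorem of Dasgupta and Kakde. Beyond class field theory and the integrality of Stickelberger elements, we use only the fact that these elements annihilate ray class groups, as shown in the proof of the Brumer--Stark conjecture.

We attach to Gross's congruence a single ideal class, whose vanishing is a Brumer--Stark relation at a ramified prime. The annihilation theorem shows that this class is fixed by the decomposition group and killed by the ramification index. Its norm from an auxiliary extension of large residue degree therefore vanishes, and a Kummer-theoretic argument removes the auxiliary prime.
\end{abstract}

\maketitle
\tableofcontents

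\section{Introduction}

The Brumer--Stark conjecture prescribes the valuations of certain $\fp$-units in CM abelian extensions of a totally real field. The integral Gross--Stark conjecture prescribes their images under the reciprocity map at $\fp$, and it underlies the explicit class field theory of Dasgupta and Kakde \cite{DK2}. The aim of this paper is to show that, away from $2$, the second statement follows from an annihilation theorem of the first kind by a few pages of class field theory.

\subsection{The Brumer--Stark conjecture}

Fix a totally real field $F$ of degree $n$, with set of real places $S_\infty$, and an odd prime $p$. Fix also a complex conjugation $c\in G_F=\Gal(\overline F/F)$. If $c$ acts on an abelian group $M$, we write $M^-$ for the $(-1)$-eigenspace of $c$ on $M\otimes\Z_p$. This is an exact functor of $M$.

Let $K/F$ be a finite abelian CM extension and put $R_K=\Z_p[\Gal(K/F)]^-$. For disjoint finite sets of places $\Sigma\supset S_\infty$ and $\Sigma'$ of $F$, the Stickelberger element $\Theta^K_{\Sigma,\Sigma'}\in\Q[\Gal(K/F)]$ is characterized by
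\begin{equation}\label{e:theta}
\chi^{-1}(\Theta^K_{\Sigma,\Sigma'})=L(\chi,0)\prod_{v\in\Sigma\setminus S_\infty}(1-\chi(v))\prod_{v\in\Sigma'}(1-\chi(v)\N v)
\end{equation}
for all characters $\chi$ of $\Gal(K/F)$. Here $L(\chi,s)$ is the primitive $L$-function. We set $\chi(v)=0$ if $\chi$ is ramified at $v$, and otherwise $\chi(v)=\chi(\sigma_v)$ with $\sigma_v$ an arithmetic Frobenius. Let $\Cl^{\Sigma'}(K)$ be the ray class group of $K$ whose modulus is the product of the primes above $\Sigma'$, and put
\[ A_K^{\Sigma'}=\Cl^{\Sigma'}(K)^-. \]
The usual hypothesis on a smoothing set is the following:
\begin{equation}\label{e:dr}
\parbox{0.8\linewidth}{the set contains two primes of distinct residue characteristics, or a prime whose residue characteristic exceeds $n+1$.}
\end{equation}
For a set of primes unramified in $K$, it guarantees that no root of unity $\zeta\neq1$ in $K$ is congruent to $1$ at all the primes above the set.

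We use the Brumer--Stark theorem in the following form.

\begin{theorem}[Dasgupta--Kakde \cite{DK1}]\label{t:ann}
Let $T_0$ be a finite set of primes unramified in $K$ and satisfying \eqref{e:dr}. Put
\[
\Sigma=S_\infty\cup\{v\mid p \text{ ramified in }K\},\qquad
\Sigma'=T_0\cup\{v\nmid p\infty \text{ ramified in }K\}.
\]
Then the minus part of $\Theta^K_{\Sigma,\Sigma'}$ lies in $R_K$ and annihilates $A_K^{\Sigma'}$.
\end{theorem}

This is a weak form of \cite[Theorem 3.3]{DK1}, which says that the image of $\Theta^K_{\Sigma,\Sigma'}$ under $g\mapsto g^{-1}$ generates the Fitting ideal of a certain Selmer module. That module has the contragredient dual of $A_K^{\Sigma'}$ as a quotient \cite[\S3.1]{DK1}, and a Fitting ideal annihilates its module.

\subsection{The integral Gross--Stark conjecture}

Let $H\subset L$ be finite abelian CM extensions of $F$, with groups $G=\Gal(H/F)$ and $\fg=\Gal(L/F)$. Let $S\supset S_\infty$ be a finite set of places outside which $H/F$ is unramified. Let $\fp\notin S$ be a prime that splits completely in $H$, and assume that $L/F$ is unramified outside $S_\fp=S\cup\{\fp\}$. Let $T$ be a finite set of primes, disjoint from $S_\fp$, that satisfies \eqref{e:dr}.

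Choose a prime $\fP$ of $H$ above $\fp$ and put $I=\ker(\Z[\fg]\to\Z[G])$. Let $\rec_\fP\colon H_\fP^*\to\Gal(L/H)$ be the reciprocity map, normalized so that uniformizers correspond to arithmetic Frobenius elements. For $u\in H^*$ set
\begin{equation}\label{e:ordrec}
\begin{aligned}
\ord_G(u)&=\sum_{\sigma\in G}\ord_\fP(\sigma u)\,\sigma^{-1}\in\Z[G],\\
\rec_G(u)&=\sum_{\sigma\in G}(\rec_\fP(\sigma u)-1)\,\tilde\sigma^{-1}\in I/I^2,
\end{aligned}
\end{equation}
where $\tilde\sigma\in\fg$ lifts $\sigma$. Both maps are $G$-linear. The Brumer--Stark unit $u_\fp\in H^*$ is the unique element that has absolute value $1$ at every place not above $\fp$, is congruent to $1$ at the primes above $T$, and satisfies $\ord_G(u_\fp)=\Theta^H_{S,T}$. It exists by \cite{DK1,DKSW}.

Gross \cite[Conjecture 7.6]{Gr} predicted that $\rec_G(u_\fp)=\Theta^L_{S_\fp,T}$ in $I/I^2$. We prove the following.

\begin{theorem}\label{t:main}
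For every odd prime $p$, we have
\[ \rec_G(u_\fp)=\Theta^L_{S_\fp,T}\quad\text{in }(I/I^2)\otimes\Z_p. \]
\end{theorem}

The case $\fp\mid p$ is the main theorem of Dasgupta and Kakde \cite[Theorem 1.4]{DK2}. Combined with \cite[Theorem 5.18]{Das}, it gives their analytic formula for Brumer--Stark units \cite[Theorem 1.6]{DK2}. Our argument is the same whether or not $\fp$ lies above $p$.

\begin{remark}
The normalization of $\rec_\fP$ is dictated by the case in which $\fp$ is unramified in $L$, where
\[ \Theta^L_{S_\fp,T}=(1-\sigma_\fp^{-1})\Theta^L_{S,T}\equiv(\sigma_\fp-1)\ord_G(u_\fp)\pmod{I^2}. \]
In \cite{DK2} the inverse of a uniformizer is sent to Frobenius. With the conventions of \eqref{e:theta}, this must be read as the geometric Frobenius.
\end{remark}

\subsection{Earlier work}

Theorem~\ref{t:main} has been approached in two ways, and both rely on the Fitting ideal formula \cite[Theorem 3.3]{DK1}.

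The proof in \cite{DK2} builds an $\mathcal L$-invariant into a Ritter--Weiss module and carries out a second application of Ribet's method, with new congruences between group ring valued Hilbert modular forms. When $F$ has only one prime above $p$, it uses instead the rational Gross--Stark conjecture and the Brumer--Baker theorem.

The second approach passes through the minus part of the equivariant Tamagawa number conjecture. Bullach, Burns, Daoud and Seo \cite{BBDS} deduced that conjecture from the Fitting ideal formula away from $2$. Dasgupta, Kakde and Silliman \cite{DKS} then gave a more concise deduction that includes the prime $2$. One compares determinants of Ritter--Weiss presentations as the field and the sets of places vary, and shows that the resulting norm compatible family comes from a single group ring element. A further determinant computation, due to Burns \cite{Bu} (see also \cite{BKS}), yields Gross's congruence. This is the shortest previous route that we know. It also gives the $2$-part and the higher rank conjectures, which we do not treat.

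The proof below needs only the annihilation statement of Theorem~\ref{t:ann}. It uses no further modular forms, and no module presentations, determinants, Tate sequences or limits of Euler systems.

Several of its ingredients are borrowed. Auxiliary tamely ramified extensions were used to circumvent trivial zeroes by Wiles \cite{Wi}, and they drive the arguments of \cite{BBDS} and \cite{DKS}, which are the closest to ours. Large residue degree plays a similar role in Rubin's proof of the Euler system congruence \cite[Chapter IV]{Ru}. The cocycle $\kappa$ of \S\ref{s:def} appears in \cite[Appendix A]{DK1} and \cite[\S4.2]{DK2}, where it describes the snake map of Ritter and Weiss \cite{RW}, and our class $d$ is modelled on that map. Proposition~\ref{p:ann} uses the manipulation of Euler factors found in \cite[Lemma 3.1]{DK2}. Lemma~\ref{l:descent} adapts the classical argument concerning Stark's abelian condition \cite[Chapter IV, \S1]{Ta}. Everything we need from these sources is proved below. The contribution of this paper is to apply the snake map to a pair of Stickelberger elements, and to show that annihilation alone forces the resulting class to vanish.

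\subsection{Summary of proof}

For a CM abelian extension $K/F$ containing $H$, we define an ideal class $d_K^T\in A_K^T$ that is compatible with norms. When $\fp$ splits completely in $K$, its vanishing is the Brumer--Stark relation for a prime above $\fp$. There are three steps.
\begin{enumerate}
\item If $d_L^T=0$, then Gross's congruence holds. This is the compatibility of the Artin map with norms (Proposition~\ref{p:gross}).
\item By the annihilation theorem, $d_K^T$ is fixed by the decomposition group at $\fp$ and killed by the ramification index. Take $K$ to be the compositum of $L$ with a ray class field of prime conductor $\fl$ in which $\fp$ has large residue degree. Taking the norm to $L$ gives $d_L^{T\cup\{\fl\}}=0$ (Proposition~\ref{p:key}).
\item There are enough such primes $\fl$ to conclude that $d_L^T=0$ (Theorem~\ref{t:vanish}).
\end{enumerate}

\section{Algebraic preliminaries}

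From now on, Stickelberger elements are replaced by their minus parts. By \eqref{e:theta}, they are compatible with restriction to subfields when the sets of places are held fixed. We call a prime of $F$ \emph{large} if its residue characteristic exceeds both $p$ and $n+1$.

\subsection{Ray class groups}

Let $K'\subset K$ be CM abelian extensions of $F$ and let $\Delta=\Gal(K/K')$. The norm and the extension of ideals give maps
\[ \N\colon A_K^{\Sigma'}\to A_{K'}^{\Sigma'},\qquad j\colon A_{K'}^{\Sigma'}\to A_K^{\Sigma'}, \]
and $j\circ\N$ is multiplication by $\N_\Delta=\sum_{\rho\in\Delta}\rho$. Write $K_{\Sigma'}^*$ for the group of elements of $K^*$ that are congruent to $1$ at every prime above $\Sigma'$.

\begin{lemma}\label{l:inj}
Suppose that $\Sigma'$ contains a prime not above $p$. Then an element of $(K^*_{\Sigma'})^-$ is determined by its divisor, and $j$ is injective.
\end{lemma}

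\begin{proof}
Since $K$ is CM and $p$ is odd, we have $(\cO_K^*)^-=\mu_{p^\infty}(K)$. This group injects into every residue field of characteristic different from $p$, which gives the first claim. If a divisor of $K'$ becomes the divisor of $\alpha\in(K^*_{\Sigma'})^-$, then $\alpha$ is fixed by $\Delta$ by the first claim. Hence $\alpha\in((K')^*_{\Sigma'})^-$, which gives the second.
\end{proof}

For a prime $\fl$ unramified in $L$, put
\[ \delta_\fl=1-\N\fl\,\sigma_\fl^{-1}\in\Z[\fg]. \]
This element kills $(\cO_L/\fl\cO_L)^*$. If $\fl\notin\Sigma'$, it therefore kills the kernel of the surjection $\Cl^{\Sigma'\cup\{\fl\}}(L)\to\Cl^{\Sigma'}(L)$. Lifting a class and multiplying by $\delta_\fl$ thus defines a $\fg$-linear map
\begin{equation}\label{e:delta}
\delta_\fl\colon\Cl^{\Sigma'}(L)\longrightarrow\Cl^{\Sigma'\cup\{\fl\}}(L).
\end{equation}

\subsection{Annihilation for other depletion sets}

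\begin{prop}\label{p:ann}
Let $K/F$ be a CM abelian extension that is unramified outside $\Sigma\cup\Sigma'$. Suppose that $\Sigma'$ contains no prime above $p$, and contains a large prime unramified in $K$. Then $\Theta^K_{\Sigma,\Sigma'}$ lies in $R_K$ and annihilates $A_K^{\Sigma'}$.
\end{prop}

\begin{proof}
We induct on the number of $v\in\Sigma$ with $v\nmid p\infty$, for all $K$ at once. If there are none, then $\Theta^K_{\Sigma,\Sigma'}$ is the element of Theorem~\ref{t:ann} multiplied by factors $1-\sigma_v^{-1}$ at unramified primes.

Otherwise choose such a $v$, with inertia group $I_v\subset\Gal(K/F)$ and inertia field $K'$, and put $\Sigma_1=\Sigma\setminus\{v\}$. Comparing Euler factors in \eqref{e:theta} gives
\[
\Theta^K_{\Sigma,\Sigma'}=\Theta^K_{\Sigma_1,\Sigma'\cup\{v\}}+\frac{\N v-1}{\#I_v}\,\sigma_v^{-1}\,\N_{I_v}\,\Theta^{K'}_{\Sigma_1,\Sigma'}.
\]
By induction, the first term is integral and kills $A_K^{\Sigma'\cup\{v\}}$, hence also its quotient $A_K^{\Sigma'}$. The second term is zero if $K'$ is totally real, so assume that $K'$ is CM. The fraction lies in $\Z_p$ by local class field theory. By induction, $\N_{I_v}\Theta^{K'}_{\Sigma_1,\Sigma'}$ is integral and acts on $A_K^{\Sigma'}$ as $j\circ\Theta^{K'}_{\Sigma_1,\Sigma'}\circ\N=0$.
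\end{proof}

We also use the theorem of Deligne--Ribet \cite{DR} and Cassou-Nogu\`es \cite{CN}. It states that if $K/F$ is unramified outside $\Sigma$, then the annihilator of $\mu(K)$ in $\Z[\Gal(K/F)]$ multiplies $\Theta^K_{\Sigma,\emptyset}$ into the integral group ring. For a prime $\ft\notin\Sigma$ not above $p$, the element $1-\N\ft\,\sigma_\ft^{-1}$ kills $\mu_{p^\infty}(K)$. Hence
\begin{equation}\label{e:int}
\Theta^K_{\Sigma,\{\ft\}}\in R_K .
\end{equation}

\subsection{Reduction to one smoothing prime}

Both sides of the equality in Theorem~\ref{t:main} lie in $(I/I^2)^-$. Indeed, $u_\fp^{1+c}=1$, and $L$-functions of even characters with the Euler factors in $S_\fp$ removed vanish at $s=0$. For a prime $\ft\notin S_\fp$ not above $p$, let $U_\ft$ be the group of $\fp$-units in $H^*_{\{\ft\}}$, and consider the statement
\begin{equation*}
\text{some $u\in U_\ft^-$ has }\ \ord_G(u)=\Theta^H_{S,\{\ft\}}\ \text{ and }\ \rec_G(u)=\Theta^L_{S_\fp,\{\ft\}}. \tag{$\mathrm G_\ft$}
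\end{equation*}
The two equalities are taken in $R_H$ and $(I/I^2)^-$, respectively.

\begin{lemma}\label{l:reduce}
If $(\mathrm G_\ft)$ holds for every prime $\ft\notin S_\fp$ not above $p$, then Theorem~\ref{t:main} holds.
\end{lemma}

\begin{proof}
If $T$ contains a prime not above $p$, let $\ft$ be such a prime and put $\epsilon=\prod_{v\in T\setminus\{\ft\}}\delta_v$. If not, then $\mu_p\not\subset L$ by \eqref{e:dr}. In this case choose $\ft\notin S_\fp$, not above $p$, that splits completely in $L$ but not in $L(\mu_p)$. Then $\delta_\ft=1-\N\ft\in\Z_p^*$, and we put $\epsilon=\delta_\ft^{-1}\prod_{v\in T}\delta_v$.

Let $u$ be as in $(\mathrm G_\ft)$. In both cases
\[ \ord_G(u^\epsilon)=\Theta^H_{S,T},\qquad \rec_G(u^\epsilon)=\Theta^L_{S_\fp,T}. \]
Thus $u^\epsilon$ and $u_\fp$ have the same divisor. They are equal in $(H^*)^-$, by Lemma~\ref{l:inj} in the first case, and because $(\cO_H^*)^-=\mu_{p^\infty}(H)=1$ in the second.
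\end{proof}

The original smoothing set plays no further role, and we now let $T$ vary.

\section{A Brumer--Stark relation at a ramified prime}

Let $D\subset G_F$ be the decomposition group of a prime of $\overline F$ above $\fP$, and let $D_0\subset D$ be its inertia subgroup. Fix a lift $\phi\in D$ of the \emph{geometric} Frobenius. Since $\fp$ splits completely in $H$, we have $D\subset G_H$.

\subsection{Definition of the class}\label{s:def}

Let $K\supset H$ be a CM abelian extension of $F$. Let $T$ be a nonempty finite set of primes, none of them in $S_\fp$ or above $p$, such that $K/F$ is unramified outside $S_\fp\cup T$. We call $(K,T)$ \emph{admissible} if in addition either $K\subset L$, or $T$ contains a large prime unramified in $K$.

Fix an admissible pair. Let $I_\fp\subset\Gal(K/F)$ be the inertia group at $\fp$, and let $K_0\supset H$ be its fixed field. By \eqref{e:int} or Proposition~\ref{p:ann}, we have
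\[ \Theta^K_{S_\fp,T}\in R_K,\qquad \Theta^{K_0}_{S,T}\in R_{K_0}. \]

Let $a_K\colon G_K\to A_K^T$ be the Artin map followed by the projection to the minus part. Since $K/F$ is abelian, we may define
\[ \kappa=\kappa_K^T\colon G_F\longrightarrow A_K^T,\qquad \kappa(\sigma)=\tfrac12\,a_K(\sigma c\sigma^{-1}c). \]
The map $a_K$ is equivariant for conjugation by $G_F$. It follows that
\[ \kappa(\sigma\tau)=\kappa(\sigma)+\sigma\kappa(\tau),\qquad \kappa|_{G_K}=a_K. \]
By functoriality of the Artin map, $\N\circ\kappa^T_K=\kappa^T_{K'}$ for $H\subset K'\subset K$, and $\kappa_K^{T'}$ lifts $\kappa_K^T$ for $T\subset T'$.

\begin{lemma}\label{l:kappa}
For $\sigma,\tau\in D$ we have
\begin{equation}\label{e:comm}
(1-\sigma)\kappa(\tau)=(1-\tau)\kappa(\sigma).
\end{equation}
If $J=\ker(R_K\to R_{K_0})$, there is an $R_K$-linear map $k\colon J\to A_K^T$ such that $k(1-\tau)=\kappa(\tau)$ for all $\tau\in D_0$.
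\end{lemma}

\begin{proof}
As $\fp\notin T$, the cocycle $\kappa$ vanishes on $D_0\cap G_K$. So $\kappa|_D$ factors through $D/(D_0\cap G_K)$. This group embeds in $D/D_0\times\Gal(K/F)$ and is therefore abelian. The equality $\kappa(\sigma\tau)=\kappa(\tau\sigma)$ is \eqref{e:comm}.

In particular $\kappa|_{D_0}$ is a cocycle on $I_\fp$. Thus $1-\tau\mapsto\kappa(\tau)$ is a $\Z[I_\fp]$-linear map on the augmentation ideal $J_0$ of $\Z[I_\fp]$. Since $R_K$ is flat over $\Z[I_\fp]$, we have $J=R_K\otimes_{\Z[I_\fp]}J_0$, and the map extends to $J$.
\end{proof}

The image of $\Theta^K_{S_\fp,T}$ in $R_{K_0}$ is $(1-\phi)\Theta^{K_0}_{S,T}$. Hence, for any lift $y\in R_K$ of $\Theta^{K_0}_{S,T}$, we can write
\begin{equation}\label{e:expand}
\Theta^K_{S_\fp,T}=y(1-\phi)+\sum_i r_i(1-\tau_i),\qquad r_i\in R_K,\ \tau_i\in D_0.
\end{equation}
We define
\begin{equation}\label{e:d}
d_K^T=y\,\kappa(\phi)+\sum_i r_i\,\kappa(\tau_i)\in A_K^T.
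\end{equation}

\begin{lemma}\label{l:d}
The class $d_K^T$ does not depend on the choices made in \eqref{e:expand}. Moreover:
\begin{enumerate}
\item[(a)] If $H\subset K'\subset K$, then $\N(d_K^T)=d_{K'}^T$.
\item[(b)] If $\fl\notin S_\fp\cup T$ and $\fl\nmid p$, then $d_L^{T\cup\{\fl\}}=\delta_\fl(d_L^T)$, with $\delta_\fl$ as in \eqref{e:delta}.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d_K^T=y\kappa(\phi)+k\big(\Theta^K_{S_\fp,T}-y(1-\phi)\big)$, which depends at most on $y$. Changing $y$ by $z\in J$ changes this by $z\kappa(\phi)-(1-\phi)k(z)$. That expression is $R_K$-linear in $z$, and it vanishes for $z=1-\tau$ with $\tau\in D_0$ by \eqref{e:comm}. So it is zero.

The image of \eqref{e:expand} in $R_{K'}$ is an expression of the same kind for $(K',T)$. For $K=L$, the product of \eqref{e:expand} with $\delta_\fl$ is an expression of the same kind for $(L,T\cup\{\fl\})$. Statements (a) and (b) now follow from the compatibilities of $\kappa$.
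\end{proof}

\subsection{Gross's conjecture via the class $d$}

\begin{prop}\label{p:gross}
Let $\ft\notin S_\fp$ be a prime not above $p$. If $d_L^{\{\ft\}}=0$, then $(\mathrm G_\ft)$ holds.
\end{prop}

\begin{proof}
Let $\mathcal U\subset\A_L^*$ be the group of id\`eles that are units at all finite places and are congruent to $1$ at the places above $\ft$. Then $\Cl^{\{\ft\}}(L)=\A_L^*/L^*\mathcal U$. Consider the finite $G$-module
\[ B=\A_H^*/H^*\N_{L/H}(\mathcal U), \]
and let $a\colon G_H\to B^-$ be the Artin map followed by projection. The norm $\N\colon A_L^{\{\ft\}}\to B^-$ satisfies $\N\circ a_L=a|_{G_L}$. For $\sigma\in G_H$, and in particular for $\sigma\in D$, we obtain
\begin{equation}\label{e:nk}
\N(\kappa(\sigma))=\tfrac12\,a(\sigma c\sigma^{-1}c)=\tfrac12(1-c)\,a(\sigma)=a(\sigma).
\end{equation}

Take an expression \eqref{e:expand} for $(L,\{\ft\})$. By local class field theory, we may choose a uniformizer $\varpi$ and units $x_i$ of $H_\fP=F_\fp$ whose Artin symbols in $D^{\mathrm{ab}}$ are $\phi^{-1}$ and $\tau_i^{-1}$, respectively. Regard them as elements of $Y=\prod_{w\mid\fp}H_w^*\subset\A_H^*$, and put
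\[ x=\varpi^{\,y}\prod_i x_i^{\,r_i}\in Y^-, \]
where $y$ and the $r_i$ act through their images in $R_H$.

The formulas \eqref{e:ordrec} define $G$-linear maps on all of $Y$. Since $\sigma^{-1}-1\equiv1-\sigma\pmod{I^2}$ for $\sigma\in\Gal(L/H)$, we find
\begin{align*}
\ord_G(x)&=(\text{image of }y\text{ in }R_H)=\Theta^H_{S,\{\ft\}},\\
\rec_G(x)&=y(1-\phi)+\sum_i r_i(1-\tau_i)=\Theta^L_{S_\fp,\{\ft\}}.
\end{align*}

On the other hand, \eqref{e:d} and \eqref{e:nk} show that the class of $x$ in $B^-$ is $-\N(d_L^{\{\ft\}})=0$. Hence $x=u\cdot\N_{L/H}(v)$ with $u\in(H^*)^-$ and $v\in\mathcal U^-$. Comparing components away from $\fp$ shows that $u\in U_\ft^-$. Norms of local units are killed by $\ord_\fP$ and $\rec_\fP$, so $\ord_G$ and $\rec_G$ take the same values on $u$ as on $x$.
\end{proof}

\subsection{Vanishing after an auxiliary smoothing}

Let $q$ be the largest power of $p$ dividing $[L:F]$. We call a prime $\fl\notin S_\fp$ not above $p$ \emph{auxiliary} if $q$ divides the order of $\fp$ in $\Cl^{\{\fl\}}(F)$, the ray class group of $F$ of modulus $\fl$ (with no real places in the modulus). The following proposition is the heart of the proof.

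\begin{prop}\label{p:key}
Let $\ft\notin S_\fp$ be a large prime and let $\fl\neq\ft$ be an auxiliary prime. Then $d_L^{\{\ft,\fl\}}=0$.
\end{prop}

\begin{proof}
Let $E$ be the ray class field of $F$ of modulus $\fl$. It is totally real and unramified outside $\fl$. Put $K=LE$ and $T=\{\ft,\fl\}$. Then $(K,T)$ is admissible, and by Proposition~\ref{p:ann},
\begin{equation}\label{e:two}
\Theta^K_{S_\fp,T}\,A_K^T=0,\qquad \Theta^{K_0}_{S,T}\,A_{K_0}^T=0.
\end{equation}
Write $d=d_K^T$. Let $e$ and $f$ be the ramification index and the residue degree of $\fp$ in $K/F$. Since $K\supset E$, we have $q\mid f$.

For $\sigma\in D$, equations \eqref{e:d}, \eqref{e:comm} and \eqref{e:expand} give
\[
(1-\sigma)d=\Big(y(1-\phi)+\sum_i r_i(1-\tau_i)\Big)\kappa(\sigma)=\Theta^K_{S_\fp,T}\,\kappa(\sigma),
\]
which is zero by \eqref{e:two}. So $d$ is fixed by $D$.

Since $\fp$ is unramified in $K_0$, we have $d_{K_0}^T=\Theta^{K_0}_{S,T}\,\kappa_{K_0}^T(\phi)$, which is also zero by \eqref{e:two}. Lemma~\ref{l:d}(a) then gives
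\[ e\cdot d=\N_{I_\fp}d=j(d_{K_0}^T)=0. \]

Now let $\Delta=\Gal(K/L)$, and let $\Delta_\fp\subset\Delta$ be the decomposition group at $\fp$. Its order is $ef/g$, where $g$ is the local degree of $L/F$ at $\fp$. As $g$ divides $[L:F]$ and $q$ divides $f$, we have $f/g\in\Z_p$. Therefore
\[ \N_{\Delta_\fp}d=(f/g)\,e\cdot d=0. \]
It follows that $j(d_L^T)=\N_\Delta d=0$, and $j$ is injective by Lemma~\ref{l:inj}.
\end{proof}

\section{Removing the auxiliary prime}

Write $F_\infty=F(\mu_{p^\infty})$. If $M/F$ is a finite Galois extension and $\sigma\in\Gal(M/F)$, we say that $\sigma$ is \emph{a Frobenius at $\fl$} if $\fl$ is unramified in $M$ and $\sigma$ is the arithmetic Frobenius of some prime of $M$ above $\fl$.

\subsection{Existence of auxiliary primes}

\begin{lemma}\label{l:cheb}
Let $M/F$ be a finite Galois extension with $M$ a CM field, and let $\sigma\in G_{F_\infty}$. Then $\sigma|_M$ is a Frobenius at infinitely many auxiliary primes.
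\end{lemma}

\begin{proof}
We may enlarge $M$ so that it contains $\mu_q$. Let $h$ be the order of $\fp$ in the class group of $F$, and write $\fp^h=(\pi)$. The group of $\fp$-units of $F$ is $V=\cO_F^*\times\pi^{\Z}$.

We claim that $V/V^q\to M^*/(M^*)^q$ is injective. Suppose that $x\in V$ and $x=\beta^q$ with $\beta\in M$. Then $\beta^{1+c}$ is a $q$th root of $x^2$ in the maximal totally real subfield of $M$. It is the only one, since $q$ is odd, so it is fixed by $\Gal(M/F)$. Hence $x^2\in V^q$, and so $x\in V^q$.

Each $\rho\in G_{F(\mu_q)}$ defines a character $\psi_\rho\colon V\to\mu_q$ by $\psi_\rho(x)=\rho(x^{1/q})/x^{1/q}$. By the claim and Kummer theory, every character $V\to\mu_q$ has the form $\psi_\rho$ with $\rho\in G_M$. We can therefore choose $\rho\in G_M$ such that $\psi_{\sigma\rho}=\psi_\sigma\psi_\rho$ is trivial on $\cO_F^*$ and sends $\pi$ to a generator of $\mu_q$.

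By the Chebotarev density theorem, the restriction of $\sigma\rho$ to $M(V^{1/q})$ is a Frobenius at infinitely many primes $\fl\notin S_\fp$ not above $p$. For such $\fl$ we have $\N\fl\equiv1\pmod q$, and $\psi_{\sigma\rho}$ is the $q$th power residue symbol modulo $\fl$. Hence the order of $\pi$ in the subgroup
\[ (\cO_F/\fl)^*/\operatorname{im}(\cO_F^*)\subset\Cl^{\{\fl\}}(F) \]
is divisible by $q$. Its class is that of $\fp^h$, so $\fl$ is auxiliary.
\end{proof}

\subsection{A criterion for a ray class to vanish}

\begin{lemma}\label{l:descent}
Let $\ft\notin S_\fp$ be a prime not above $p$, and let $d\in A_L^{\{\ft\}}$. Let $\mathcal P$ be the set of primes $\fl\notin S_\fp\cup\{\ft\}$ such that $\delta_\fl(d)=0$ in $A_L^{\{\ft,\fl\}}$. For a finite Galois extension $M/F$ with $M$ a CM field, let $\Phi_M\subset\Gal(M/F)$ be the subgroup generated by the elements that are a Frobenius at infinitely many $\fl\in\mathcal P$.

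If $\Phi_M$ acts transitively on the primes of $M$ above $\ft$ for every such $M$, then $d=0$.
\end{lemma}

\begin{proof}
View $A_L^{\{\ft\}}$ as a subgroup of $\Cl^{\{\ft\}}(L)$, and let $\fb$ be an ideal prime to $\ft$ that represents $d/2$. Then $\fa=\fb^{1-c}$ represents $d$. For some power $m$ of $p$ we have $\fb^m=(\beta)$ with $\beta\in L^*_{\{\ft\}}$.

Fix a prime of $\overline F$ above $\ft$. As $\ft\nmid m$, we can choose an $m$th root $\lambda$ of $\beta^{1-c}$ that is congruent to $1$ at this prime. Let $M$ be the Galois closure of $L(\lambda)$ over $F$. All complex conjugates of $\lambda$ have absolute value $1$, so $M$ is a CM field. Note that $\lambda\cO_M=\fa\cO_M$.

Let $X$ be the set of primes of $M$ above $\ft$ at which $\lambda\equiv1$. It is nonempty, and we claim that it is stable under $\Phi_M$.

Let $\sigma$ be a Frobenius at infinitely many primes of $\mathcal P$. Choose one of them, $\fl$, that is prime to $\fb$ and to $\#\mu(M)$, and let $\fL\mid\fl$ be a prime of $M$ with Frobenius $\sigma$. Since $\delta_\fl(d/2)=0$, we have
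\[ \fb^{\sigma-\N\fl}=(\gamma)\quad\text{with }\gamma\in L^*_{\{\ft,\fl\}}. \]
The element
\[ \zeta=\lambda^{\sigma-\N\fl}/\gamma^{1-c}\in M^* \]
has absolute value $1$ at every place, so it is a root of unity. By the definition of Frobenius, $\zeta\equiv1\pmod\fL$. Hence $\zeta=1$, and therefore
\[ \sigma(\lambda)\equiv\lambda^{\N\fl}\pmod{\fT}\quad\text{for every prime $\fT$ of $M$ above $\ft$.} \]
For $\fT\in X$ this gives $\sigma(\lambda)\equiv1\pmod\fT$, that is, $\sigma^{-1}\fT\in X$. This proves the claim.

By transitivity, $\lambda\equiv1$ at every prime above $\ft$. For $\rho\in\Gal(M/L)$, the $m$th root of unity $\rho(\lambda)/\lambda$ is then congruent to $1$ at these primes, so it equals $1$. Thus $\lambda\in L^*_{\{\ft\}}$. As $\fa=(\lambda)$, we conclude that $d=0$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{theorem}\label{t:vanish}
We have $d_L^{\{\ft\}}=0$ for every prime $\ft\notin S_\fp$ not above $p$.
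\end{theorem}

\begin{proof}
We apply Lemma~\ref{l:descent} twice to $d=d_L^{\{\ft\}}$. By Lemma~\ref{l:d}(b), a prime $\fl\notin S_\fp\cup\{\ft\}$ not above $p$ belongs to $\mathcal P$ if and only if $d_L^{\{\ft,\fl\}}=0$.

Since $p$ is odd, the group $\Gal(F_\infty/F)\subset\Z_p^*$ is procyclic. Let $Z\subset G_F$ be the set of elements whose restriction to $F_\infty$ is a topological generator. Call a prime \emph{good} if it is large, lies outside $S_\fp$, and has its Frobenius elements in $Z$.

Suppose first that $\ft$ is good. By Proposition~\ref{p:key}, every auxiliary prime other than $\ft$ lies in $\mathcal P$. By Lemma~\ref{l:cheb}, the group $\Phi_M$ contains the image of $G_{F_\infty}$. There is only one prime of $F_\infty$ above $\ft$, so $G_{F_\infty}$ acts transitively on the primes of $M$ above $\ft$. Hence $d_L^{\{\ft\}}=0$.

Now let $\ft$ be arbitrary. If $\fl\neq\ft$ is good, then the case just proved and Lemma~\ref{l:d}(b) give
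\[ d_L^{\{\ft,\fl\}}=\delta_\ft\big(d_L^{\{\fl\}}\big)=0. \]
So $\mathcal P$ contains all good primes other than $\ft$. For $r$ sufficiently large, $Z$ is the inverse image of the set of generators of the cyclic group $\Gal(F(\mu_{p^r})/F)$. This has two consequences. By the Chebotarev density theorem applied to $M(\mu_{p^r})$, the restriction to $M$ of any element of $Z$ is a Frobenius at infinitely many good primes. Also, $Z$ generates $G_F$. Therefore $\Phi_M=\Gal(M/F)$, and again $d_L^{\{\ft\}}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorem~\ref{t:vanish} and Proposition~\ref{p:gross} give $(\mathrm G_\ft)$ for every prime $\ft\notin S_\fp$ not above $p$. The result follows from Lemma~\ref{l:reduce}.
\end{proof}

\begin{remark}
Suppose that $H\cap F_\infty$ is totally real, as is assumed in \cite[Theorem 1.6]{DK2}, and let $\ft$ be large. Then $(\mathrm G_\ft)$ has a still shorter proof, by a device used in \cite{Das}. Lemma~\ref{l:cheb} supplies an auxiliary prime $\fl\ne\ft$ whose Frobenius in $G$ is $c$. Add $\fl$ to $S$ instead of to $T$. The proof of Proposition~\ref{p:key} applies with $T=\{\ft\}$, and \eqref{e:two} is then the ordinary Brumer--Stark statement. Proposition~\ref{p:gross} yields $(\mathrm G_\ft)$ with both Stickelberger elements multiplied by $1-\sigma_\fl^{-1}$. This factor acts as $2$ on $R_H$ and on $(I/I^2)^-$, so it can be cancelled.
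\end{remark}

\end{document}
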